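\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{The Heun operator in several variables and band-time limiting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Heun operator in $n$ variables is defined on the grid of partitions by a degree raising condition. It is identified with a Hamiltonian of van Diejen and shown to be tridiagonal in a basis of multivariable $q$-Racah (Koornwinder) polynomials. For $n\ge2$ the bilinear Ansatz misses exactly one operator. With this operator, the commutation property of Slepian, Landau and Pollak is extended to the Koornwinder polynomials at arbitrary coupling. The admissible time and band regions are determined, and the band-time limiting matrix is shown to be a polynomial in $n$ commuting Hamiltonians whose joint spectrum is simple.
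\end{abstract}

\maketitle

\section{Introduction}

Our aim is to define the Heun operator in several variables and to use it to solve the band-time limiting problem for the multivariable $q$-Racah polynomials. We begin, as Vinet and Zhedanov did for the Hahn type \cite{VZ}, by looking for the most general second order difference operator that raises the degree by one. The grid will now be a set of partitions and the polynomials will be symmetric. We then relate this operator to the bispectral operators of the polynomials, and show that it commutes with the projectors that limit time and band.

In one variable the picture is well understood. The operator of time and band limiting commutes with a second order operator, through which its eigenfunctions can be computed \cite{Sl}. This remains true for orthogonal polynomials with Leonard duality \cite{Perlstadt}, and the commuting operator is a bilinear expression in the bispectral operators $X$ and $Y$ \cite{Perline}. Such expressions are the algebraic Heun operators of \cite{GVZ}. They are the only operators tridiagonal in both eigenbases \cite{NT}, and they can also be recognized by the way they raise degrees \cite{VZ}, \cite{BTVZ}.

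Much less is available in several variables. The published commuting operators known to us come from product or rotationally symmetric situations \cite{Sl4}, \cite{GLP}, or from quadrics \cite{FL}. None concerns the Macdonald--Koornwinder polynomials at a general value of the coupling $t$, or even the spherical functions of real Grassmannians of higher rank. Tsujimoto, Vinet and Zhedanov \cite{TVZ} have also asked whether the many-particle Ruijsenaars--van Diejen Hamiltonians can be defined as Heun operators by raising conditions.

We answer this question for polynomial raising conditions on the Askey--Wilson grid (Theorem \ref{T1}). We then find that the operators tridiagonal in both bases are spanned by the five bilinear ones and a sixth operator $Z$, which has no separate existence in one variable. Our main results rest on $Z$. Let $\sigma$ and $\sigma'$ be any two cells of a Young diagram. Limit time to the partitions that do not contain $\sigma$, and the band to those that do not contain $\sigma'$. Then an explicit combination
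\[
W=Z-\xi(\sigma)Y-\eta(\sigma')X
\]
commutes with both projectors. Apart from extreme cases, no other pair of order ideals admits a commuting operator tridiagonal in both bases (Theorem \ref{T2}). Moreover $W$ belongs to a family of $n$ commuting operators that determines the eigenvectors of the band-time limiting matrix completely (Theorem \ref{T3}).

The difference operator that emerges is itself known. It is a degeneration \cite{Tak} of the Hamiltonian of van Diejen \cite{vD}, whose truncation to partitions in a rectangle was studied in \cite{vDG}. For the differential analog, invariant spaces of polynomials of bounded degree appear in \cite{TakQ}. The method by which we build the commuting family is that of Komori and Hikami \cite{KH}; see also \cite{Ch}. What is new here is the characterization of the operator, its action on the Koornwinder polynomials, and the solution of the band-time limiting problem.

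Section 2 collects the facts that we need on the Koornwinder polynomials. The Heun operator is constructed in Section 3 and compared with the bilinear Ansatz in Section 4. Section 5 treats band-time limiting, and Section 6 the commuting family. The Hahn and Jacobi types are the subject of Section 7, and Section 8 concludes.

\section{Basic properties of the Koornwinder polynomials}

Let $n\ge2$. Put $x(z)=z+z^{-1}$, $x_j=x(z_j)$ and $X=x_1+\dots+x_n$. Let $\cP$ be the space of symmetric polynomials in $x_1,\dots,x_n$, and let $T_j^\pm$ be the shift $z_j\to q^{\pm1}z_j$. With a Laurent polynomial $p$ we associate the operator
\begin{equation}\label{D}
D[p]=\sum_{j,\pm}V_j^\pm[p]\,(T_j^\pm-\cI),\qquad
V_j^\pm[p]=\frac{p(u)}{(1-u^2)(1-qu^2)}\prod_{k\ne j}C(uz_k)\,C(u/z_k),
\end{equation}
where $u=z_j^{\pm1}$ and $C(u)=(1-tu)/(1-u)$. The Koornwinder operator is
\[
Y=D[p_0],\qquad p_0(z)=(1-az)(1-bz)(1-cz)(1-dz).
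\]

Partitions have at most $n$ parts. A \emph{cell} is a pair $\sigma=(j,m)$ with $1\le j\le n$ and $m\ge1$, and $\sigma\in\mu$ means $\mu_j\ge m$. We set
\[
\chi(\sigma)=q^{m-1}t^{1-j},\qquad \gamma=at^{n-1},\qquad \hat\gamma=abcd\,t^{2n-2}.
\]
Two partitions $\mu$ and $\mu+\sigma$ that differ by one cell form an \emph{edge}. A matrix indexed by partitions is \emph{tridiagonal} if its off-diagonal entries vanish outside the edges. We write $\mu\le\lambda$ if $\mu_1+\dots+\mu_j\le\lambda_1+\dots+\lambda_j$ for all $j$. The following facts hold for generic parameters.

\smallskip
{\bf (K1)} \cite{Ko} The space $\cP$ has a basis of eigenfunctions $YP_\lambda=E_\lambda P_\lambda$. The polynomial $P_\lambda$ is the monomial symmetric polynomial of index $\lambda$ plus lower ones, and it is symmetric in $a,b,c,d$. One has $E_\emptyset=0$ and
\begin{equation}\label{eps}
E_{\lambda+\sigma}-E_\lambda=\varepsilon(\sigma):=(1-q^{-1})\big(\hat\gamma\chi-\chi^{-1}\big),\qquad \chi=\chi(\sigma).
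\end{equation}

{\bf (K2)} \cite{vD2}, \cite{Sahi} Multiplication by $X$ is tridiagonal in the basis $P_\lambda$.

\smallskip
{\bf (K3)} \cite{Ok} There are interpolation polynomials $P^*_\nu\in\cP$, independent of $b,c,d$, such that $P_\lambda$ is a combination of the $P_\nu^*$ with $\nu\subset\lambda$, the coefficient of $P_\lambda^*$ being nonzero. They play the role of the Pochhammer basis.

\smallskip
{\bf (K4)} \cite{vDS} Let $abt^{n-1}=q^{-N}$. Identify the set $\Lambda_N$ of partitions with $\mu_1\le N$ with the grid $z_j=at^{n-j}q^{\mu_j}$. If $p(1/a)=p(1/b)=0$, the coefficients of the steps leaving $\Lambda_N$ vanish, so that $D[p]$ acts on functions on $\Lambda_N$. There are nonzero weights $\Delta(\mu)$ such that $Y$ is symmetric for the form $(f,g)=\sum\Delta(\mu)f(\mu)g(\mu)$. The $P_\lambda$ with $\lambda\in\Lambda_N$ form an orthogonal basis. On every edge of $\Lambda_N$, the entries of $Y$ in the grid basis and those of $X$ in the basis $P_\lambda$ are nonzero.

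\smallskip
The $P_\lambda$ with $\lambda\notin\Lambda_N$ vanish on the grid, because $E_\lambda$ is not an eigenvalue of $Y$ there. Along an edge of the grid, $X$ changes by
\begin{equation}\label{del}
X(\mu+\sigma)-X(\mu)=\delta(\sigma):=(1-q^{-1})\big(q\gamma\chi-(\gamma\chi)^{-1}\big).
\end{equation}

When working on $\Lambda_N$ we assume that $q,t,a,c,d$ are multiplicatively independent. The denominators and the nonzero quantities in (K1)--(K4) are products of binomials in the parameters, so these facts remain valid. An identity that is rational in the parameters need only be proved for algebraically independent values. The weights are positive, for instance, when $0<q,t<1$, $0<c<at^{n-1}q^N$ and $a<d<1$, since the entries of $Y$ on the edges are then all negative.

For a cell $\sigma$ let
\[
\cP^\sigma=\operatorname{span}\{P_\lambda:\sigma\notin\lambda\}=\operatorname{span}\{P^*_\nu:\sigma\notin\nu\}.
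\]
The two spans agree by (K3). The second does not involve $b,c,d$, and the first is symmetric in $a,b,c,d$. Hence \emph{$\cP^\sigma$ depends only on $q$ and $t$}. For $\sigma=(1,m+1)$ it is the space $\cP_m$ of symmetric polynomials of degree at most $m$ in each variable.

\section{Construction of the Heun operator on the grid of partitions}

Consider a tridiagonal operator on the grid,
\begin{equation}\label{gen}
W=\sum_{j}\big(A_j^+T_j^++A_j^-T_j^-\big)+A_0\,\cI ,
\end{equation}
whose coefficients are arbitrary functions on $\Lambda_N$ that vanish for the steps leaving $\Lambda_N$. We compare three conditions, in which polynomials are restricted to the grid.

\smallskip
{\bf (i)} For every $m\ge0$ there is a number $\omega_m$ such that $W-\omega_mX$ preserves $\cP_m$.

\smallskip
{\bf (ii)} For every cell $\sigma$ there is a number $\omega(\sigma)$ such that $W-\omega(\sigma)X$ preserves $\cP^\sigma$.

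\smallskip
{\bf (iii)} $W=D[p]+r_1X+r_0\cI$, where $p=p_{-1}z^{-1}+\dots+p_5z^5$ vanishes at $1/a$ and $1/b$.

\smallskip
Condition (i) says that $W$ raises the degree in each variable by at most one and multiplies the leading coefficient by a number. For $n=1$ it is the usual raising condition. The operators (iii) depend on seven parameters, as in \cite{VZ}. We call them \emph{Heun operators}.

\begin{thm}\label{T1}
One has {\rm(iii)}$\,\Rightarrow\,${\rm(ii)}$\,\Rightarrow\,${\rm(i)}. If $N$ is large enough in terms of $n$, the three conditions are equivalent.
\end{thm}

Clearly (ii) implies (i). That (iii) implies (ii) is contained in the next statement.

\begin{pr}\label{P1}
For every $p=p_{-1}z^{-1}+\dots+p_5z^5$ and every cell $\sigma$, the operator $D[p]-\omega_p(\sigma)X$ maps $\cP^\sigma$ into itself, where
\begin{equation}\label{omega}
\omega_p(\sigma)=q^{-1}t^{2n-2}p_5\,(\chi-1)+p_{-1}\,(\chi^{-1}-1),\qquad\chi=\chi(\sigma).
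\end{equation}
\end{pr}

\begin{proof}
The statement is linear in $p$. Let $p'$, $Y'$, $P'_\lambda$, $\varepsilon'$ correspond to generic auxiliary parameters $a',b',c',d'$. The $P'_\lambda$ with $\sigma\notin\lambda$ span the same space $\cP^\sigma$. Hence $Y'=D[p']$ preserves it, and the statement holds for $p=p'$.

Now let $p(z)=p'(z)\,(x(qz)-x(z))$. From \eqref{D} we get
\[
[Y',X]=\sum_{j,\pm}V_j^\pm[p]\,T_j^\pm=D[p]+\varepsilon'(1,1)X+\text{const},
\]
because $Y'$ sends the polynomial $X$ to $\varepsilon'(1,1)X+\text{const}$. Let $\sigma\notin\lambda$. By (K2), the only term of $XP'_\lambda$ that can lie outside $\cP^\sigma$ is a multiple of $P'_{\lambda+\sigma}$. Therefore $[Y',X]P'_\lambda\equiv\varepsilon'(\sigma)XP'_\lambda$ modulo $\cP^\sigma$. Thus $D[p]-(\varepsilon'(\sigma)-\varepsilon'(1,1))X$ preserves $\cP^\sigma$, and by \eqref{eps} the number in parentheses is $\omega_p(\sigma)$.

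The two kinds of $p$ just considered span the seven-dimensional space in question.
\end{proof}

We turn to the implication (i)$\,\Rightarrow\,$(iii). The size of $N$ is used in one way only. A Laurent polynomial of degree bounded in terms of $n$ is zero if it vanishes on $\Lambda_N$, or on the starting points of the edges in a given direction. Likewise it vanishes on the hypersurface $z_1=tz_2$ if it vanishes at the grid points with $\mu_1=\mu_2$. This holds for large $N$ because these sets contain large product sets.

Put $F_y=\prod_k(y-x_k)$. Suppose that $W$ sends the coefficients of $F_y$ and $F_yX$ to polynomials of bounded degree. We write $W[f]$ for the polynomial that represents $Wf$. Fix a grid point, an index $j$ and a sign. Let $u=z_j^{\pm1}$, $x^0=x(u)$, $x^+=x(qu)$, $x^-=x(u/q)$, and let $\hat x$ stand for the $x_k$ with $k\ne j$. For
\[
y=x^0,\qquad s=x^-+\sum_{k\ne j}x_k,
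\]
the polynomial $F_y\,(X-s)$ vanishes at the given point and at all its neighbours except the one reached by $T_j^\pm$. Hence
\begin{equation}\label{G}
A_j^\pm\,(x^0-x^+)(x^+-x^-)\prod_{k\ne j}(x^0-x_k)=G(u;\hat x),
\end{equation}
where $G$ is $W[F_yX]-s\,W[F_y]$ evaluated at these values of $y$ and $s$. It is a Laurent polynomial in $u$ and a symmetric polynomial in $\hat x$, the same for all $j$ and both signs.

The coefficient $A_2^+$ vanishes when $\mu_1=\mu_2$, that is, when $z_1=tz_2$. So $G$ is divisible by $\prod_{k\neq j}(x(tu)-x_k)$. Since $(x^0-x^+)(x^+-x^-)$ is a constant multiple of $u^{-2}(1-u^2)(1-qu^2)$, we obtain
\begin{equation}\label{pG}
A_j^\pm=V_j^\pm[p],\qquad p(u;\hat x)=\text{const}\cdot u^2\,G(u;\hat x)\Big/\prod_{k\ne j}(x(tu)-x_k),
\end{equation}
where $p$ is a Laurent polynomial in $u$ that may still depend polynomially on $\hat x$.

Assume now (i), and repeat the argument with the test polynomial $F_yF_{y'}$, where $y=x^0$ and $y'=x^-$. It gives
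\begin{equation}\label{G2}
W[F_yF_{y'}]=\text{const}\cdot u^{-2}p(u;\hat x)\prod_{k\ne j}(x(tu)-x_k)(x^--x_k).
\end{equation}
By (i), $W[F_yF_{y'}]$ differs from $\omega_2XF_yF_{y'}$ by an element of $\cP_2$, and $F_y$ vanishes for $y=x^0$. The left side of \eqref{G2} thus has degree at most $2$ in each $x_k$, $k\ne j$. Hence $p$ does not depend on $\hat x$.

Next, $W[F_yF_{y'}]=\sum\pm y^{n-r}y'^{\,n-r'}W[e_re_{r'}]$, where the $e_r$ are the elementary symmetric polynomials. By (i), $W[e_re_{r'}]$ has degree at most $r+r'+1$ in $x_j$. The left side of \eqref{G2} therefore has degree at most $2n+1$ in $u$ and in $u^{-1}$. So $u^{-2}p$ has degree at most $3$ in both.

The vanishing of $A_n^-$ for $\mu_n=0$ and of $A_1^+$ for $\mu_1=N$ gives $p(1/a)=p(1/b)=0$. Finally, $W-D[p]$ is multiplication by $W[1]=\omega_0X+\text{const}$. This proves Theorem \ref{T1}.

\section{The algebraic Heun operator in several variables}

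Introduce the operator
\begin{equation}\label{Z}
Z=D\big[(qz+z^{-1})\,p_0(z)\big]
\end{equation}
and the two functions of a cell
\begin{equation}\label{xieta}
\xi(\sigma)=q\gamma\chi+(\gamma\chi)^{-1},\qquad \eta(\sigma)=\hat\gamma(\chi-1)+\chi^{-1}-1,\qquad\chi=\chi(\sigma).
\end{equation}
Both functions are injective. For $\Omega\subset\Lambda_N$, let $\pi_\Omega$ be multiplication by the indicator function of $\Omega$. Let $\hat\pi_\Omega$ be the orthogonal projector on the span of the $P_\lambda$ with $\lambda\in\Omega$. For the \emph{cell regions}
\[
\Lambda^\sigma=\{\mu\in\Lambda_N:\sigma\notin\mu\},\qquad \sigma=(j,m),\quad m\le N,
\]
we abbreviate these projectors as $\pi_\sigma$ and $\hat\pi_\sigma$.

\begin{pr}\label{P2}
The operator $Z$ is symmetric, and it is tridiagonal in both bases. On an edge with cell $\sigma$, its entries in the grid basis are $\xi(\sigma)$ times those of $Y$, and its entries in the basis $P_\lambda$ are $\eta(\sigma)$ times those of $X$.
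\end{pr}

\begin{proof}
The step from $\mu$ to $\mu+\sigma$ has $u=\gamma\chi$ in \eqref{D}, and the reverse step has $u=(q\gamma\chi)^{-1}$. In both cases $qu+u^{-1}=\xi(\sigma)$. This gives the entries in the grid basis, and $Z$ is symmetric because $Y$ is.

By Proposition \ref{P1}, $Z-\eta(\sigma)X$ preserves the range of $\hat\pi_\sigma$. Being symmetric, it commutes with $\hat\pi_\sigma$. Given $\lambda\ne\lambda'$, choose a cell $\sigma$ contained in exactly one of them. The $(\lambda,\lambda')$ entry of $Z$ is then $\eta(\sigma)$ times that of $X$, and (K2) completes the proof.
\end{proof}

In one variable, $Z$ is a combination of $XY+YX$, $X$ and $\cI$. In several variables it is a new operator, and it is the only one. This is the counterpart of the theorem of Nomura and Terwilliger \cite{NT}.

\begin{pr}\label{P3}
For large $N$, the operators tridiagonal in both bases form the six-dimensional space
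\begin{equation}\label{six}
W=\tau_1XY+\tau_2YX+\tau_3X+\tau_4Y+\tau_5Z+\tau_0\cI .
\end{equation}
The Heun operators among them are those with $\tau_1+\tau_2=0$.
\end{pr}

\begin{proof}
The operators \eqref{six} are tridiagonal in both bases. Conversely, such an operator $W$ raises the total degree by at most one, since the $P_\lambda$ with $|\lambda|\le r$ span the polynomials of degree at most $r$. So \eqref{pG} applies.

Give $x_k$ degree $1$. Whether we give $u$ degree $1$ or $-1$, the polynomial $G$ has degree at most $n+2$. Hence $u^{-2}p$ has degree at most $3$ in both gradings.

Let $h=p/p_0$. It is the ratio of the entries of $W$ and $Y$ on the edges. The transpose of $W$ with respect to $(\cdot,\cdot)$ is also tridiagonal in both bases, and its ratio $h'$ satisfies $h(u;\hat x)=h'(1/(qu);\hat x)$. As $p_0(u)$ and $p_0(1/(qu))$ have no common zero, $h$ is a Laurent polynomial. Its degree is at most $1$ in both gradings, so it is a combination of $1$, $u$, $u^{-1}$ and $\sum_{k\neq j}x_k$.

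The ratios for $Y$, $Z$, $XY$ and $YX$ are
\[
1,\qquad qu+u^{-1},\qquad x(u)+\sum_{k\ne j}x_k,\qquad x(qu)+\sum_{k\ne j}x_k ,
\]
and they form a basis of these combinations. After subtracting the corresponding operators, we are left with multiplication by a polynomial of degree at most one. Finally, $h$ is independent of $\hat x$ exactly when $\tau_1+\tau_2=0$.
\end{proof}

Conversely, take a generic Heun operator, and let $1/c$ and $1/d$ be two of the four remaining zeros of $p$. The operator then takes the form \eqref{six}. Its seven parameters thus split into the parameters $c,d$ of the polynomials and five external ones.

\section{The Heun operator and band-time limiting}

Let time be limited to $\Omega\subset\Lambda_N$ and the band to $\Omega'\subset\Lambda_N$. The problem is to diagonalize $K=\pi_\Omega\hat\pi_{\Omega'}\pi_\Omega$, that is, the full matrix
\begin{equation}\label{K}
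K_{\mu\mu'}=\Delta(\mu')\sum_{\lambda\in\Omega'}\frac{P_\lambda(\mu)P_\lambda(\mu')}{(P_\lambda,P_\lambda)},\qquad \mu,\mu'\in\Omega .
\end{equation}
The natural analogs of the interval $\{0,\dots,L\}$ are the \emph{order ideals}, the sets which contain all subpartitions of their elements.

\begin{thm}\label{T2}
{\rm(a)} For any two cells $\sigma,\sigma'$ and any $N$, the Heun operator
\begin{equation}\label{W}
W=Z-\xi(\sigma)Y-\eta(\sigma')X
\end{equation}
commutes with $\pi_\sigma$ and with $\hat\pi_{\sigma'}$. It therefore commutes with $K$ for $\Omega=\Lambda^\sigma$ and $\Omega'=\Lambda^{\sigma'}$.

{\rm(b)} Let $N$ be large. Let $\Omega,\Omega'$ be order ideals, each of which contains at least two and omits at least two elements of $\Lambda_N$. Suppose that a nonscalar operator, tridiagonal in both bases, commutes with $\pi_\Omega$ and $\hat\pi_{\Omega'}$. Then $\Omega$ and $\Omega'$ are cell regions, and the operator is \eqref{W} up to an affine transformation.
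\end{thm}

\begin{proof}
(a) The edges joining $\Lambda^\sigma$ to its complement are those with cell $\sigma$. By Proposition \ref{P2}, $Z-\xi(\sigma)Y$ commutes with $\pi_\sigma$, and so does $X$. In the same way $Z-\eta(\sigma')X$ and $Y$ commute with $\hat\pi_{\sigma'}$.

(b) Write the operator as \eqref{six}. On an edge $(\mu,\mu+\sigma)$ leaving $\Omega$, both of its entries vanish:
\begin{equation}\label{cut}
\tau_5\xi(\sigma)+\tau_1X(\mu)+\tau_2X(\mu+\sigma)+\tau_4=0,
\end{equation}
and the same equation holds with $\tau_1,\tau_2$ exchanged. Since $\delta(\sigma)\ne0$, we get $\tau_1=\tau_2=:\tau$. The edges leaving $\Omega'$ give the same equations with $\eta$, $E_\lambda$, $\tau_3$ in place of $\xi$, $X(\mu)$, $\tau_4$.

Suppose that $\tau\ne0$. An edge $(\mu,\mu+\sigma)$ lies in a square $\{\nu,\nu+\sigma_1,\nu+\sigma_2,\nu+\sigma_1+\sigma_2\}$, unless $\sigma$ is both the only cell addable to $\mu$ and the only cell removable from $\mu+\sigma$. This happens only for the lowest and the highest edge of $\Lambda_N$, and neither of them leaves $\Omega$. So $\Omega$ contains one, two or three vertices of some square.

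If it contains two, then two edges with the same cell leave $\Omega$. Subtracting their equations \eqref{cut} gives $2\tau\delta(\sigma_i)=0$, which is false. Otherwise the two edges leaving $\Omega$ meet at the bottom or at the top of the square, and subtraction gives
\[
-\frac{\tau_5}{\tau}=\pm\frac{\delta(\sigma_1)-\delta(\sigma_2)}{\xi(\sigma_1)-\xi(\sigma_2)}=(1-q^{-1})\,\frac{y+1}{y-1},\qquad y=\big(q\gamma^2\chi(\sigma_1)\chi(\sigma_2)\big)^{\pm1}.
\]
By \eqref{eps}, the same argument for $\Omega'$ gives the same formula with $y=(\hat\gamma\chi(\sigma_3)\chi(\sigma_4))^{\pm1}$ for two cells $\sigma_3,\sigma_4$. The two values of $y$ must agree. This is a multiplicative relation among $q,t,a,c,d$, a contradiction.

Hence $\tau=0$. Then $\tau_5\ne0$, for otherwise $\tau_3=\tau_4=0$ and the operator is scalar. By \eqref{cut}, all the edges leaving $\Omega$ have the same cell $\sigma$, and $\tau_4=-\tau_5\xi(\sigma)$. Since $\Lambda^\sigma$ and its complement are connected, $\Omega=\Lambda^\sigma$. The same reasoning applies to $\Omega'$.
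\end{proof}

In particular, the bilinear Ansatz alone ($\tau_5=0$) gives no commuting operator for these regions. Part (a) is a rational identity, so it holds for all parameters for which $W$ and the projectors are defined.

\section{The commuting family of the Heun operator}

In several variables, a tridiagonal operator need not have a simple spectrum. A complete family of commuting operators is therefore required to identify the eigenvectors of $K$.

\begin{thm}\label{T3}
Let $\sigma,\sigma'$ be two cells, and let $W$ be given by \eqref{W}. There are commuting symmetric operators $H_1=W+\mathrm{const},\,H_2,\dots,H_n$ on $\Lambda_N$ with the following properties.

{\rm(a)} $H_r$ changes at most $r$ parts of a partition, each by one unit.

{\rm(b)} Each $H_r$ commutes with $\pi_\sigma$ and $\hat\pi_{\sigma'}$.

{\rm(c)} On the functions supported in $\Lambda^\sigma$, the joint eigenspaces of the $H_r$ are one-dimensional, and $K=\pi_\sigma\hat\pi_{\sigma'}\pi_\sigma$ is a polynomial in $H_1,\dots,H_n$.

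If the parameters and the weights are positive, the joint eigenvectors form an orthogonal basis of eigenvectors of $K$.
\end{thm}

We use a trigonometric form of the construction of \cite{KH}. Since we need a degenerate case and precise control of the coefficients, we give the details. For affine Weyl groups and Hecke algebras we refer to \cite{Mac}.

\subsection*{The elementary operators}
Put $\br z=z-z^{-1}$, $\phi(z)=(z+1)/(z-1)$, and
\[
R(z,y)=\frac{1-t}2\big(\phi(z)-\phi(y)\big),\qquad
B(z,y)=\frac{\kappa_1+\kappa_2x(z)}{\br z}+\frac{\kappa_3-\kappa_2x(y)}{\br y}+\kappa_4\br{z/y}.
\]
Both functions change sign under $(z,y)\to(1/z,1/y)$. Splitting them into their even and odd parts in $z$ shows that
\begin{equation}\label{unit}
R(z,y)R(1/z,y)\ \text{ and }\ B(z,y)B(1/z,y)\ \text{ have the form }f_1(z)+f_2(y).
\end{equation}
With $u=z_1/z_2$, $v=z_1z_2$, $y_-=y_1/y_2$ and $y_+=y_1y_2$, we also have
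\begin{equation}\label{star}
R(v,y_+)B(1/z_1,y_2)+R(1/u,y_+)B(z_1,y_1)+R(u,y_-)B(z_2,y_1)=R(v,y_-)B(z_2,y_2).
\end{equation}

Indeed, \eqref{star} is linear in $B$. Let $B=f(z)-\tilde f(y)$, with $f,\tilde f$ odd under inversion. Then it reads $\Phi_f(z_1,z_2)=\Phi_{\tilde f}(y_1,y_2)$, where
\[
\Phi_f(z_1,z_2)=\phi(z_1/z_2)\big(f(z_2)-f(z_1)\big)-\phi(z_1z_2)\big(f(z_1)+f(z_2)\big).
\]
One finds $\Phi_f=0$ for $f=1/\br z$ and $\Phi_f=-2$ for $f=x(z)/\br z$. For $B=\br{z/y}$, collect the terms according to the four values of $\phi$ and use $\phi(w/w')(\br w-\br{w'})=x(w)+x(w')$. The eight resulting terms cancel in pairs.

Let $s_0,\dots,s_n$ generate the affine Weyl group of type $C_n$. Here $s_0$ is the substitution $z_1\to q/z_1$, $s_i$ exchanges $z_i$ and $z_{i+1}$ for $0<i<n$, and $s_n$ inverts $z_n$. Let $\bar s_i$ be the same substitutions, with $q=1$, on auxiliary variables $y_1,\dots,y_n$. Put
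\[
(u_0,v_0)=(q^{1/2}/z_1,\,1/y_1),\qquad (u_i,v_i)=(z_i/z_{i+1},\,y_i/y_{i+1}),\qquad (u_n,v_n)=(z_n,\,y_n).
\]
For the moment let $\xi$ be a free parameter, and set
\[
g(z)=(1-cz)(1-dz)(qz+z^{-1}-\xi),\qquad p(z)=(1-az)(1-bz)g(z),
\]
\[
C_0(z)=\frac{g(q^{-1/2}z)}{1-z^2},\qquad C_i=C\quad(0<i<n),\qquad C_n(z)=\frac{(1-az)(1-bz)}{1-z^2}.
\]
With $\chi'=\chi(\sigma')$, define
\[
\zeta_0=(q/cd)^{1/2},\qquad y_j^*=\zeta_0t^{1-j}/\chi',\qquad \zeta_i=1/t\quad(0<i<n),\qquad \zeta_n=1/y_n^* .
\]

We choose functions $B_i$ with $B_i(z,\zeta_i)=-C_i(z)$. For $0<i<n$ we take $B_i=R$. For $i=0,n$ we take $B$ with suitable constants $\kappa_1,\dots,\kappa_4$. This is possible because, for $\zeta^2\ne1$, the product $\br zB(z,\zeta)$ runs over all $\sum_{|m|\le2}\ell_mz^m$ with $\ell_{-2}=\zeta^2\ell_2$. One has $\kappa_4=\zeta\ell_2$. Now let
\[
G_i=C_i(u_i)\,s_i+B_i(u_i,v_i).
\]
These operators preserve Laurent polynomials in $z$, and
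\begin{equation}\label{spec}
G_i=C_i(u_i)(s_i-1)\ \text{ if }v_i=\zeta_i,\qquad G_i=(1+s_i)\,C_i(1/u_i)\ \text{ if }v_i=1/\zeta_i .
\end{equation}

\subsection*{The braid relations}
We claim that the operators $G_i\bar s_i$ satisfy the braid relations. For $0<i<n$, $G_i$ is the Demazure--Lusztig operator $t+C(u_i)(s_i-1)$ plus $(1-t)/(1-v_i)$. The relations of length three are thus the usual Yang--Baxter equation of the Hecke algebra. Those of length two are obvious.

The two relations of length four differ only by a change of variables, so we may take $n=2$ and $i=1,2$. Let $P=C(u)s_1$ and $Q=C_2(z_2)s_2$, which satisfy $PQPQ=QPQP$. We must show that
\[
L=\big(P+R(u,y_-)\big)\big(Q+B(z_2,y_1)\big)\big(P+R(u,y_+)\big)\big(Q+B(z_2,y_2)\big)
\]
is invariant under the anti-automorphism that fixes $P$, $Q$ and all functions. Expand $L$ with the coefficients on the left.

The terms in $1$, $PQP$, $QPQ$ and $PQPQ$ are invariant by inspection. The terms in $PQ$ and $QP$ are exchanged precisely because of \eqref{star}. By \eqref{star} again, the coefficients of $P$ and $Q$ are, respectively,
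\[
R(v,y_-)B(z_1,y_2)B(z_2,y_2)+R(v,y_+)\big[C_2(z_1)C_2(1/z_1)-B(z_1,y_2)B(1/z_1,y_2)\big]
\]
and
\begin{align*}
&R(u,y_-)R(v,y_+)B(1/z_2,y_2)+R(v,y_-)R(u,y_+)B(z_2,y_2)-R(u,y_+)R(v,y_+)B(1/z_1,y_2)\\
&\qquad+B(z_1,y_1)\big[C(u)C(1/u)-R(u,y_+)R(1/u,y_+)\big].
\end{align*}
By \eqref{unit}, the two square brackets do not depend on $z$. The first coefficient is therefore invariant under $s_1$. The second is invariant under $s_2$, which exchanges $u$ and $v$. This proves the claim.

\subsection*{The Hamiltonians}
For an element $w$ of the affine Weyl group, the product of the $G_i\bar s_i$ along a reduced word now depends only on $w$. Write it as $G_w(y)\,\bar w$. For the translations $w_r=T_1^+\cdots T_r^+$ we have $\bar w_r=1$, and their lengths add under multiplication. Hence the operators
\[
H_r=G_{w_r}(y^*),\qquad r=1,\dots,n,
\]
commute. They are well defined: the poles in $y$ lie on $y_i=y_k$ $(i\ne k)$ and on $y_iy_k=1$, and these are avoided by $y^*$ and its images under the finite Weyl group $W_0$.

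The operator $H_r$ preserves $W_0$-invariant functions. At $y^*$ we have $v_i=1/\zeta_i$ for all $i\ge1$. Since $w_r$ has a reduced word beginning with $s_r$, \eqref{spec} shows that the range of $H_r$ is $s_r$-invariant. For $i\ne0,r$, the element $s_iw_r=w_rs_i$ is longer than $w_r$, so that
\[
G_i(y)\,G_{w_r}(\bar s_iy)=G_{w_r}(y)\,G_i(y).
\]
At $y=\bar s_iy^*$, this and \eqref{spec} show that $H_r$ preserves the $s_i$-invariant functions.

On invariant functions, $H_r$ is thus a $W_0$-symmetric difference operator $\sum_\epsilon c_\epsilon(z)T^\epsilon$. Its terms come from subwords of a reduced word for $w_r$. Hence $\epsilon\in\{0,\pm1\}^n$ has at most $r$ nonzero entries.

Let $\epsilon=(1^k,0^{n-k})$. The element $w_k$ is the shortest in $w_kW_0$. Every subword contributing to $c_\epsilon$ therefore crosses all the walls crossed by $w_k$, and its term contains the corresponding factors $C_i$. Their product is
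\begin{equation}\label{Veps}
V_\epsilon=\prod_{j\le k}\frac{p(z_j)}{(1-z_j^2)(1-qz_j^2)}\prod_{i<j\le k}C(z_iz_j)\,C(qz_iz_j)\prod_{j\le k<l}C(z_jz_l)\,C(z_j/z_l).
\end{equation}
The remaining factors have poles only on the hypersurfaces $z_i^{\pm1}z_j^{\pm1}\in q^{\mathbb Z}$ $(i\ne j)$ and $z_j^2\in q^{\mathbb Z}$, which miss the grid. If $k=r$, only the full word contributes. Define $V_\epsilon$ for the other $\epsilon$ by symmetry. We conclude that
\begin{equation}\label{fact}
c_\epsilon=V_\epsilon U_\epsilon,\qquad U_\epsilon\text{ regular on the grid},\qquad U_\epsilon=1\text{ if $\epsilon$ has $r$ nonzero entries.}
\end{equation}

In particular $H_1=D[p]+H_1[1]$. To compute $H_1[1]$, write $w_1=ws_0$, where $w=s_1\cdots s_n\cdots s_1$ inverts $z_1$. The last factor of $H_1$ sends $1$ to
\[
f(z_1)=B_0(u_0,y_1^*)-B_0(u_0,\zeta_0)=cd\,(\chi'-1)z_1^{-1}-(\chi'^{-1}-1)z_1+\text{const}.
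\]
The argument used for $H_r$ shows that $G_w(y^*)$ sends every function of $z_1$ to a $W_0$-invariant function, and that only the full word contributes to its value at $1/z_1$. Hence
\[
H_1[1]=\sum_{j,\pm}f(z_j^{\mp1})\,C_n(z_j^{\pm1})\prod_{k\ne j}C(z_j^{\pm1}z_k)\,C(z_j^{\pm1}/z_k).
\]
This invariant Laurent polynomial equals $-\eta(\sigma')z_1+O(1)$ as $z_1\to\infty$. It is therefore $-\eta(\sigma')X+\text{const}$, and
\begin{equation}\label{H1}
H_1=Z-\xi Y-\eta(\sigma')X+\text{const}.
\end{equation}

\subsection*{Proof of Theorem \ref{T3}}
Let $\mu\in\Lambda_N$. By \eqref{Veps}, $V_\epsilon(\mu)=0$ whenever $\mu+\epsilon\notin\Lambda_N$. A factor $C$ vanishes if two consecutive parts come out in the wrong order, and a factor $p$ vanishes if $\mu_n+\epsilon_n<0$ or $\mu_1+\epsilon_1>N$. By \eqref{fact}, the $H_r$ therefore act on $\Lambda_N$. They commute there, because every function on the grid is the restriction of an element of $\cP$. This gives (a).

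The $H_r$ depend polynomially on $\xi$. For algebraically independent parameters, $Y$ has a simple spectrum on $\Lambda_N$. By \eqref{H1}, so does $H_1$ for all but finitely many $\xi$. For these $\xi$, each $H_r$ is a polynomial in $H_1$. It is then symmetric and commutes with $\hat\pi_{\sigma'}$, as $H_1$ does by Proposition \ref{P2}. These two identities extend to all $\xi$ and to all our parameters.

Now put $\xi=\xi(\sigma)$. Then $p$ also vanishes on the steps that add or remove the cell $\sigma$, so $H_r$ commutes with $\pi_\sigma$. This proves (b). By multiplicative independence, $V_\epsilon$ has no zeros on the grid other than those just listed.

Let $\mu\in\Lambda^\sigma$ have columns of lengths $r_1,\dots,r_k$, and let $f$ be supported in $\Lambda^\sigma$. The partial sums of any step of $H_r$ are at most those of $(1^r,0^{n-r})$. By \eqref{fact},
\[
(H_{r_1}\cdots H_{r_k}f)(\emptyset)=c_\mu f(\mu)+\sum_{\mu'<\mu}c_{\mu\mu'}f(\mu'),\qquad c_\mu\ne0 .
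\]
Thus evaluation at $\emptyset$ is a cyclic vector for the algebra generated by the $H_r$, acting on the dual space. A joint eigenvector is consequently determined by its value at $\emptyset$. Also, a commutative algebra with a cyclic vector is its own commutant, so it contains $K$. This proves (c).

For positive parameters and weights, the $H_r$ are real and symmetric for a positive form. They can then be diagonalized simultaneously. \qed

\section{The Heun operators of Hahn and Jacobi type}

Let $a\to0$, with three zeros of $p$ of order $a$ and three of order $1/a$. Then let $q\to1$ with $t=q^\theta$. After rescaling, the operator (iii) becomes
\[
\sum_j\Big\{A_1(x_j)\prod_{k\ne j}\frac{x_j-x_k+\theta}{x_j-x_k}\,(T_j^+-\cI)+A_2(x_j)\prod_{k\ne j}\frac{x_j-x_k-\theta}{x_j-x_k}\,(T_j^--\cI)\Big\}+r_1\sum_jx_j+r_0\cI
\]
on the uniform grid $x_j=\mu_j+\theta(n-j)$. Here $T_j^\pm$ are unit shifts, and $A_1,A_2$ are cubic polynomials with the same leading coefficient. For $n=1$ this is the Heun--Hahn operator of \cite{VZ}.

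The differential case deserves a direct treatment. In the rest of this section, let $P_\lambda$ be the orthonormal symmetric Jacobi polynomials for the weight
\[
w=\prod_jx_j^\alpha(1-x_j)^\beta\prod_{j<k}|x_j-x_k|^{2\theta}\quad\text{on }[0,1]^n,\qquad \alpha,\beta>-1,\quad\theta>0.
\]
They are eigenfunctions of $Y=w^{-1}\sum\partial_j\,w\,x_j(1-x_j)\,\partial_j$, and $P_\lambda$ is a combination of the Jack polynomials $J_\nu$ with $\nu\subset\lambda$ \cite{La}. For $\theta=\frac12,1,2$ they include the zonal spherical functions of the real, complex and quaternionic Grassmannians, the $x_j$ being the squared sines of the principal angles.

\begin{pr}
Let $\sigma=(i,m)$ and $\rho=m-1-\theta(i-1)$. Let $0<s<1$, and let $\Omega$ be the set of points with exactly $l$ coordinates greater than $s$. Then
\[
W=w^{-1}\sum_j\partial_j\,w\,x_j(1-x_j)(x_j-s)\,\partial_j+\rho\big(\rho+\alpha+\beta+2+2\theta(n-1)\big)X
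\]
preserves the span of the $P_\lambda$ with $\sigma\notin\lambda$. On this span it commutes with the matrix $\int_\Omega P_\lambda P_{\lambda'}\,w\,dx$.
\end{pr}

\begin{proof}
The span in question is also that of the $J_\nu$ with $\sigma\notin\nu$. Put
\[
F_r=\sum_jx_j^r\partial_j,\qquad D_r=\sum_jx_j^r\partial_j^2+2\theta\sum_{j\ne k}\frac{x_j^r}{x_j-x_k}\,\partial_j .
\]
The differential part of $W$ is $D_2+(\alpha+2)F_1-sY-D_3-(\alpha+\beta+3)F_2$, and its first three terms preserve the span.

In the Jack basis, $X$ adds one cell and $D_2$ is diagonal. The eigenvalue of $D_2$ increases by $2\rho+2\theta(n-1)$ when $\sigma$ is added. Moreover
\[
[D_2,X]=2F_2+2\theta(n-1)X,\qquad [D_2,F_2]=2D_3+2\big(1-\theta(n-1)\big)F_2 .
\]
As in Proposition \ref{P1}, it follows that $F_2-\rho X$ and $D_3-\rho(\rho-1+2\theta(n-1))X$ preserve the span. Hence so does $W$.

Integration by parts produces no boundary terms, either on $[0,1]^n$ or on $\Omega$. So $W$ is symmetric for both inner products. Its matrix has finitely many nonzero entries in each row and column, and the commutation follows.
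\end{proof}

For $l=0$ and $i=1$, this concerns the zonal functions of bounded degree that are most concentrated on the subspaces whose principal angles with a given subspace do not exceed a prescribed value. It extends to higher rank the result of \cite{GLP} on spherical caps.

\section{Conclusion}

The raising condition singles out the van Diejen Hamiltonian among all tridiagonal operators on the grid of partitions. The bilinear Ansatz must be completed by one operator $Z$, whose entries in either basis are governed by a function of a single cell. The commutation property of band-time limiting then holds for the Koornwinder polynomials and any pair of cell regions. The limiting matrix lies in the algebra of an integrable system with simple joint spectrum.

Some questions are left open. The converse statements were proved for large $N$, and Theorem \ref{T2}(b) concerns only operators that are tridiagonal in both bases. We have not computed the polynomial that expresses $K$ through the $H_r$, which would give the concentration eigenvalues. Finally, the raising conditions of \cite{TVZ} involve rational functions and lead to Hamiltonians with more parameters. It would be natural to extend our results to that setting and to the elliptic biorthogonal functions.

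\end{document}
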